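# The Moduli of the Fibonacci Critical Set

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

Let $u(1)=1$, $u(2)=2$ and $u(n+1)=u(n)+u(n-1)$. A unimodal map $f$ with minimum at $0$ and critical orbit $x_m=f^m(0)$ is a *Fibonacci map* if the numbers $f(x_{u(n)})$ strictly decrease and $x_4<0$. Lyubich and Milnor [LM] analyzed these maps when the critical point is quadratic. The closure $K$ of the critical orbit is then a Cantor set, and for any two such maps the correspondence $x_m\mapsto\tilde x_m$ extends to an increasing homeomorphism $\phi:K\to\tilde K$. By their Theorem 1.3, the ratio of consecutive closest returns is asymptotic to $a\,2^{-n/3}$, and if $a=\tilde a$ then $\phi$ has a continuous non-zero derivative along $K$.

Lyubich [L] went on to show that all these maps are quasi-symmetrically conjugate. For even critical order greater than two the geometry is bounded [KN] and universal [S]. The closest precedent for our results concerns Fibonacci circle maps with a flat interval and critical exponent between one and two. There Martens and Palmisano [MP] found three asymptotic invariants which decide $C^{1+\beta}$ conjugacy; see also [T] and [MPW].

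This paper determines exactly how smooth $\phi$ is, and finds a complete set of invariants in every smoothness class above $C^1$.

For $2\le s\le\infty$, let $\mathcal F^s$ be the class of $C^s$ Fibonacci maps with no critical point other than $0$, which near $0$ have the form $f=\pi(\xi^2)$. Here $\xi$ and $\pi$ are increasing local $C^s$ diffeomorphisms and $\xi(0)=0$. For $s=2$ this is the normal form used in [LM, §4], and for $s=\infty$ it just means that $f''(0)\ne0$. We call $\xi$ a *chart*, and set
$$c_n=\xi(x_{u(n)}),\qquad d_n=|c_n|,\qquad \lambda_n=d_n/d_{n-1},\qquad \rho=2^{-2/3}.$$

**Theorem 1.1.** *For every $f\in\mathcal F^2$ there is a real number $b$ such that*
$$\log\lambda_n=\log a-\frac n3\log2+\frac{3a^2\rho^{\,n+2}}{2(1-\rho)(1+2\rho)}+b\Big(-\frac12\Big)^n+O(\rho^{2n}).\tag{1-1}$$
*Every pair $(a,b)\in(0,\infty)\times\mathbf R$ occurs for some $f\in\mathcal F^\infty$.*

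Since $\rho^2<1/2$, the number $b$ is well defined. It does not depend on the chart, since a change of chart alters $\log\lambda_n$ by $O(d_{n-1})$.

For $r=i+\nu$ with $i\ge1$ an integer and $0<\nu\le1$, write $\mathrm{Lip}^r=C^{i,\nu}$. We say that $\phi$ belongs to a smoothness class if it extends to a diffeomorphism of the line of that class.

**Theorem 1.2.** *Let $k\ge2$ be an integer and $f,\tilde f\in\mathcal F^k$. The following are equivalent.*

1. *$\phi\in\mathrm{Lip}^{(k+1)/2}$.*
2. *$\phi\in\mathrm{Lip}^r$ for some $r>k/2$.*
3. *$\tilde c_n=\gamma(c_n)+O(d_n^k)$ for some odd polynomial $\gamma$ with $\gamma'(0)>0$.*

*For $k=2$ they hold if and only if $(a,b)=(\tilde a,\tilde b)$. For even $k\ge4$ they hold if and only if $\phi\in C^{k/2}$. For maps in $\mathcal F^\infty$ they hold for all $k$ if and only if $\phi\in C^\infty$.*

Let $\mathcal M_k$ be the set of classes of $\mathcal F^\infty$ under this equivalence, and let $\mathcal M_\infty$ be the set of classes under $C^\infty$ conjugacy on $K$. We will see that $\mathcal F^k$ has the same set of classes $\mathcal M_k$.

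**Theorem 1.3.**

1. *The pair $(a,b)$ identifies $\mathcal M_2$ with $(0,\infty)\times\mathbf R$.*
2. *Fix $f\in\mathcal F^\infty$ and a chart for it. Every $\tilde f\in\mathcal F^\infty$ with the same class in $\mathcal M_k$ has a chart in which*
$$\tilde c_n=c_n+\kappa_nc_n^k+o(d_n^k),\tag{1-2}$$
*where $\kappa_n$ depends only on the parity of $n$. The fiber of $\mathcal M_{k+1}\to\mathcal M_k$ over this class is mapped bijectively onto $\mathbf R^2$ by $(\kappa_0,\kappa_1)$ if $k$ is even, and onto $\mathbf R$ by $\kappa_0-\kappa_1$ if $k$ is odd. Thus $\mathcal M_k$ is described by $\lfloor(3k-1)/2\rfloor$ independent real parameters.*
3. *$\mathcal M_\infty$ is the inverse limit of the $\mathcal M_k$.*

For analytic maps these invariants determine the whole map, although $K$ has Hausdorff dimension zero.

**Theorem 1.4.** *If $f,\tilde f\in\mathcal F^\infty$ are real analytic and $\phi\in C^\infty$, then $\phi$ extends to a real analytic conjugacy $[x_1,x_2]\to[\tilde x_1,\tilde x_2]$.*

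**Remark 1.** The differentiable conjugacy of [LM] cannot be improved without a second invariant. If $a=\tilde a$, then $\phi$ is $C^{1,1/2}$ when $b=\tilde b$, and is not $C^{1,\nu}$ for any $\nu>0$ when $b\neq\tilde b$.

**Remark 2.** For $C^\infty$ maps, if $\phi$ has a Hölder derivative but is not $C^\infty$, then its best exponent is attained and is one of $\frac32,2,\frac52,3,\dots$. Each of these values occurs. The corresponding numbers of moduli are $2,4,5,7,\dots$. We do not determine which values of the moduli come from analytic maps.

The proofs are arranged as follows. In §2 we refine the scaling recurrence of [LM, §5]. In §3 we compare the return maps of two Fibonacci maps, and in §4 we convert this comparison into smoothness of $\phi$. In §5 we construct maps with prescribed invariants, using the Lyapunov–Perron method and a variant of the surgery in [LM, §6]. Theorems 1.2 and 1.3 are assembled in §6, and §7 treats analytic maps.

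Objects attached to $\tilde f$ carry a tilde, and $[[x,y]]$ is the closed interval with end points $x,y$. Near the critical point we use the chart as coordinate, and the level $n$ is assumed large.

## §2. Scaling.

We use three facts from [LM], numbered as in the arXiv version.

**(A)** (Lemmas 2.1, 3.4, 3.7 and Corollary 3.10.) The sign of $c_n$ does not depend on $f$, and $c_nc_{n+2}<0$. The map $f|K$ is minimal. Every $m\geq1$ is uniquely a *Fibonacci sum* $u(n_1)+\dots+u(n_p)$ with $n_{i+1}\ge n_i+2$.

Let $I^n$ be the convex hull of the $x_{u(q)}$ with $q\ge n$, and let $J^n=f^{u(n-1)}I^{n+1}$. The intervals $f^iI^n$ for $0\le i<u(n-1)$ and $f^iJ^n$ for $0\le i<u(n-2)$ are pairwise disjoint, and their union $M^n$ contains $K$. The set $K\cap I^n$ is the closure of the $x_m$ with $n_1\ge n$, and $K\cap J^n$ is the closure of those with $n_1=n-1$.

**(B)** (Theorem 1.3.) $2^{n/3}\lambda_n\to a>0$.

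**(C)** (Lemmas 4.1, 4.8 and the Koebe principle, as in Lemma 5.1.) Near $0$ the iterate $F_n=f^{u(n)}$ has the form $F_n(x)=h_n(x^2)$, where $h_n$ is a diffeomorphism onto $[-d_{n-2},d_{n-2}]$. The distortion of $\psi_n=h_n^{-1}$ on $D_n=[-2d_n,2d_n]$ tends to $1$.

Thus $\psi_n(c_n)=0$ and $\psi_n(c_{n+2})=c_{n+1}^2$. On $|y|\le d_n/2$ the map $F_n$ has the inverse branch $G_n=\operatorname{sgn}(c_{n+1})\sqrt{\psi_n}$. From $F_{n+1}=F_{n-1}\circ F_n$ we get
$$h_{n+1}=F_{n-1}\circ h_n,\qquad \psi_{n+1}=\psi_n\circ G_{n-1}.\tag{2-1}$$

Put $\mu_n=-c_{n+2}/c_n=\lambda_{n+1}\lambda_{n+2}=O(\rho^n)$, and rescale by setting $\Psi_n(z)=\psi_n(c_nz)/c_{n+1}^2$. Then $\Psi_n(1)=0$ and $\Psi_n(-\mu_n)=1$. With $v=-\mu_{n-1}z$ and $S=\sqrt{\Psi_{n-1}}$, equation (2-1) becomes
$$\lambda_{n+2}^2\,\Psi_{n+1}(z)=\Psi_n(S(v)).\tag{2-2}$$
The nonlinearities $\eta_n=\Psi_n''/\Psi_n'$ therefore satisfy
$$\eta_{n+1}(z)=-\mu_{n-1}\Big(\eta_{n-1}(v)-\frac{\Psi_{n-1}'(v)}{2\Psi_{n-1}(v)}+\eta_n(S(v))\,S'(v)\Big).\tag{2-3}$$

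**Lemma 2.1.** *Let $f\in\mathcal F^s$. On any fixed interval $[-L,L]$ we have*
$$\eta_n=-\tfrac12\mu_{n-2}+O(\rho^{2n}),\tag{2-4}$$
*and $\Psi_n(z)=1-z+O(\rho^n)$ in $C^j$ for each finite $j\le s$. If $f$ and its chart are analytic, then $\Psi_n\to1-z$ uniformly on every complex disk.*

**Proof.** Let $\|\cdot\|$ be the supremum norm on $[-2,2]$. When $\mu_{n-1}$ is small and $\Psi_{n-1}$ has distortion at most $2$, formula (2-3) gives
$$\eta_{n+1}=-\mu_{n-1}\Big(\tfrac12+O\big(\mu_{n-1}+\|\eta_{n-1}\|+\|\eta_n\|\big)\Big).\tag{2-5}$$
Hence $\|\eta_n\|$ is bounded, then it is $O(\rho^n)$, and then (2-4) follows.

Differentiate (2-3) $i$ times. The result is $\mu_{n-1}^{i+1}$ times an expression which is affine in $\eta_{n-1}^{(i)}$ and $\eta_n^{(i)}$, with coefficients controlled by lower derivatives. By induction on $i$ we get $\eta_n^{(i)}=O(\rho^n)$ for $i\le s-2$. This proves the $C^j$ estimate.

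In the analytic case take $N$ large. Choose $\delta\le1$ so that $\Psi_{N-1}$ and $\Psi_N$ are holomorphic, with $|\eta|\le1/100$, in the complex $\delta$-neighborhood of $[-2,2]$. For $z$ in the $2\delta$-neighborhood, $v$ and $S(v)$ have imaginary parts $O(\mu_{n-1}\delta)$. So by (2-2) and (2-3) we may double $\delta$ every two steps, until $\delta=1$. One more use of these formulas then gives $\eta_{n+1}=O(\mu_{n-1})$ on any fixed disk. ∎

Consequently, in the same norms,
$$\frac{F_n(c_{n+1}z)}{c_n}=1-z^2+O(\rho^n),\qquad \frac{G_n(c_nz)}{c_{n+1}}=\sqrt{1-z}+O(\rho^n),\tag{2-6}$$
the first on any bounded set and the second on $|z|\le\frac12$.

**Proof of (1-1).** Put $l_n=\log\lambda_n$. Differentiating (2-2) at $z=1$, we get
$$2l_{n+2}-l_{n+1}-l_n+\log2=R_n,\qquad R_n=\log\left|\frac{\Psi_n'(1)\,\Psi_{n-1}'(-\mu_{n-1})}{\Psi_{n+1}'(1)}\right|.\tag{2-7}$$
By (2-4) and the normalization of $\Psi_n$,
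$$\log|\Psi_n'(z)|=-\mu_n-\tfrac12\mu_{n-2}\big(z-\tfrac12\big)+O(\rho^{2n}).$$
Therefore
$$R_n=\mu_{n+1}-\mu_n-\tfrac34\mu_{n-1}-\tfrac14\mu_{n-2}+\tfrac14\mu_{n-3}+O(\rho^{2n}).$$

The homogeneous recurrence in (2-7) has the solutions $1$ and $(-\frac12)^n$. Since $R_n=O(\rho^n)$ and $\rho>\frac12$, it follows from (B) that $l_n=\log a-\frac n3\log2+O(\rho^n)$. Thus $\mu_n=\frac12a^2\rho^n+O(\rho^{2n})$. Using $\rho^3=\frac14$, we find
$$R_n=-\tfrac32a^2\rho^{\,n+2}+O(\rho^{2n}).\tag{2-8}$$
Solving (2-7) with this right side gives (1-1). ∎

## §3. Comparison of return maps.

In §§3–4 we take $f\in\mathcal F^s$ and $\tilde f\in\mathcal F^\infty$, with fixed charts. For $k\ge2$ consider the following condition.

**Hypothesis $\mathbf H_k$.** *$\tilde c_n-c_n=o(2^{-n}d_n)$ if $k=2$, and $\tilde c_n-c_n=o(d_n^{k-1})$ if $k\ge3$.*

By (1-1), $\mathbf H_2$ can be arranged by a linear change of chart if and only if $(a,b)=(\tilde a,\tilde b)$. In that case $\tilde c_n/c_n=1+O(\rho^{2n})$. We assume $\mathbf H_2$ throughout this section.

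On $D_n$ define
$$\theta_n=\tilde h_n\circ\psi_n,\qquad w_n=\theta_n-\mathrm{id},\qquad E_{n,j}=\max_{0\le i\le j}\ d_n^{\,i-1}\sup_{D_n}|w_n^{(i)}|.$$
Thus $\tilde F_n=\theta_n\circ F_n$ and $\tilde c_n-c_n=w_n(c_n)$. By Lemma 2.1, $E_{n,j}\to0$ for each finite $j\le s$.

**Proposition 3.1.** *Suppose $\mathbf H_k$ holds, with $k\le s$. Then $E_{n,j}=O(d_n^{k-1})$ for every finite $j\le s$. In particular, $\tilde c_n=c_n+O(d_n^k)$. If $k<s$, then (1-2) holds.*

On $D_{n+1}$ we have $\theta_{n+1}=\tilde F_{n-1}\circ\theta_n\circ G_{n-1}$ and $\theta_{n-1}=\tilde F_{n-1}\circ G_{n-1}$. Hence
$$v_n(y):=w_{n+1}(y)-w_{n-1}(y)=\tilde F_{n-1}\big(x+w_n(x)\big)-\tilde F_{n-1}(x),\qquad x=G_{n-1}(y).\tag{3-1}$$
Apply (2-6), with $j+1$ derivatives for $\tilde F_{n-1}$ and $j$ derivatives for $G_{n-1}$. This gives, for each finite $j\le s$,
$$|v_n^{(j)}|\le C\,d_{n-1}^{\,1-j}E_{n,j}\qquad\text{on }D_{n+1}.\tag{3-2}$$

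**Lemma 3.2.** *$E_{n,2}=O(\sigma^n)$ for every $\sigma>0$.*

**Proof.** By (2-4) for both maps, $E_{n,2}=O(\rho^{2n})$. So it suffices to show that a bound $O(\sigma^n)$ with $\sigma\le\rho^2$ implies the bound $O((\rho\sigma)^n)$.

Put $W_n(z)=w_n(c_nz)/c_n$, $\alpha_n=W_n(0)$ and $\beta_n=W_n'(0)$. By (3-2),
$$\|W_{n+1}''\|\le C\mu_{n-1}(E_{n-1,2}+E_{n,2})=O((\rho\sigma)^n).$$
By (3-1) and (2-6), the function $v_n(c_{n-1}z)/c_{n-1}$ equals $-2\sqrt{1-z}\;W_n(\sqrt{1-z})$ up to an error $O((\rho\sigma)^n)$ in $C^1$. Take the value and the derivative of (3-1) at $0$. Up to errors $O((\rho\sigma)^n)$, we obtain
$$\alpha_{n-1}=2\alpha_n+2\beta_n,\qquad \beta_{n+1}=\beta_{n-1}+\alpha_n+2\beta_n.$$
Eliminating $\beta$ gives
$$2\alpha_{n+1}-3\alpha_n+\alpha_{n-2}=O((\rho\sigma)^n).$$
The characteristic roots are $1,1,-\frac12$, whereas $\alpha_n=o(2^{-n})$. Hence $\alpha_n$, and then $\beta_n$, is $O((\rho\sigma)^n)$. ∎

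**Lemma 3.3.** *Let $1\le k<s$ and $E_n=E_{n,k+1}$. Suppose that $w_n^{(j)}(0)\to0$ for all $j\le k$, and that $E_n=O(d_n^{k-1})$. Then $E_n=O(d_n^k)$.*

**Proof.** For $j\le k$, estimate $w_n^{(j)}(0)$ by summing (3-2) back from infinity. Estimate $w_n^{(k+1)}$ by summing (3-2) forward from the levels $N-1$ and $N$. Taylor's formula then gives, for $n\ge N$,
$$E_n\le B\,d_n^k+C\sum_{m>n}\Big(\frac{d_n}{d_{m-1}}\Big)^{k-1}E_m+C\sum_{N\le m<n}\Big(\frac{d_n}{d_{m-1}}\Big)^{k}E_m,\tag{3-3}$$
where $B$ depends on $N$ but $C$ does not.

Put $\epsilon_n=d_n^{k-1}$ if $k\ge2$, and $\epsilon_n=\sigma^n$ with $\sigma$ small if $k=1$. In both cases $E_n=O(\epsilon_n)$, by assumption or by Lemma 3.2. Consider the $m$-th term of either sum in (3-3).

- If $E_m$ is replaced by $d_m^k$, it is at most $\lambda_m^kd_n^k$.
- If $E_m$ is replaced by $\epsilon_m$ and $k\ge2$, it is at most $\lambda_m^{k-1}\epsilon_n$.
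- If $E_m$ is replaced by $\epsilon_m$ and $k=1$, it is at most $\sigma^{|m-n|}\epsilon_n$, provided $\lambda_i\le\sigma^2$ for $i\ge N$.

Choose $\sigma$ small and then $N$ large. For each $\delta>0$, the finite number $M=\sup_{n\ge N}E_n/(d_n^k+\delta\epsilon_n)$ then satisfies $M\le B+M/2$. Now let $\delta\to0$. ∎

**Lemma 3.4.** *If $2\le k\le j<s$ and $E_{n,j}=O(d_n^{k-1})$, then $d_n^{\,j}\sup_{D_n}|w_n^{(j+1)}|=o(d_n^{k-1})$.*

**Proof.** Let $Y_n=d_n^{\,j-k+1}\sup_{D_n}|w_n^{(j+1)}|$. By (3-2),
$$Y_{n+1}\le\mu_{n-1}^{\,j-k+1}\,Y_{n-1}+C\mu_{n-1}^{\,j}\lambda_{n+1}^{1-k}\,(Y_n+1).$$
Both coefficients tend to zero, so $Y_n\to0$. ∎

**Proof of 3.1.** Lemmas 3.2 and 3.3 give $E_{n,2}=O(d_n)$, and Lemma 3.4 extends this to every $j$. This is the first assertion for $k=2$.

Suppose the first assertion holds for some $k<s$. Then (3-2) gives
$$|v_n^{(j)}(0)|\le C\,d_{n-1}^{\,k-j}\lambda_n^{k-1}.$$
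Hence $w_n^{(k)}(0)/k!$ has limits $\kappa_0$ and $\kappa_1$ along the even and the odd integers. For $j<k$ we have $w_n^{(j)}(0)\to0$, so summation gives $w_n^{(j)}(0)=o(d_n^{k-j})$. Together with Lemma 3.4, Taylor's formula yields $w_n(c_n)=\kappa_nc_n^k+o(d_n^k)$, which is (1-2).

If $\mathbf H_{k+1}$ holds, then $\kappa_0=\kappa_1=0$. Lemmas 3.3 and 3.4 now give the first assertion for $k+1$. ∎

## §4. Smoothness of the conjugacy.

**Proposition 4.1.** *If $\mathbf H_k$ holds with $k\le s$, then $\phi\in\mathrm{Lip}^{(k+1)/2}$. If $s=\infty$ and $\mathbf H_k$ holds for all $k$, then $\phi\in C^\infty$.*

**Proof.** We build an extension near $0$ by adding one small correction for each point of the critical orbit.

Fix a large $N$, and consider Fibonacci sums $m=u(n_1)+\dots+u(n_p)$ with $n_1\ge N$. Call $p$ the *generation* of $m$, and call $m^-=m-u(n_p)$ its *parent*. Put
$$B_n=c_n\big[\tfrac12,\tfrac32\big],\qquad P_m=F_{n_1}\circ\dots\circ F_{n_{p-1}},\qquad U_m=P_m(B_{n_p}),\qquad \ell_m=|U_m|.$$
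Here $P_m$ is the identity if $p=1$. Note that $P_m(c_{n_p})=x_m$.

*Geometry.* For $q\ge n+2$ we have
$$F_n(c_qz)/c_n=\Psi_n^{-1}(\epsilon z^2),\qquad \epsilon=(d_q/d_{n+1})^2=O(\rho^n).$$
This map is a strong contraction of $[\frac14,2]$ into $[\frac34,\frac54]$. The logarithm of the modulus of its derivative is $\log(2\epsilon z)+O(\rho^n)$, in $C^{j-1}$ for each finite $j\le s$.

Compose these maps and add up the logarithmic derivatives. Because of the contraction, the maps $z\mapsto(P_m(c_{n_p}z)-x_m)/\ell_m$ on $[\frac14,2]$, and their inverses, are bounded in $C^j$ uniformly in $m$. Since $\sum\rho^n<\infty$, we also get
$$\ell_m\asymp d_{n_1}\prod_{i<p}2\Big(\frac{d_{n_{i+1}}}{d_{n_i+1}}\Big)^2=2^{p-1}\frac{d_{n_p}^2}{d_{n_1}}\prod_{i<p}\lambda_{n_i+1}^{-2}\ \ge\ 2^{p-1}d_{n_p}^2.\tag{4-1}$$
The same holds for $\tilde f$. Moreover $\tilde\ell_m\asymp\ell_m$, because $\sum|\log(\tilde d_n/d_n)|<\infty$.

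The sets $\{x^2:x\in B_q\}$ are pairwise disjoint and miss $0$. Hence the intervals belonging to the children of $m$ are pairwise disjoint, miss $x_m$, and lie in $P_m(c_{n_p}[\frac34,\frac54])$. By induction, the $U_m$ of any one generation are pairwise disjoint.

*Corrections.* On $U_m$ put $\phi_m=\tilde P_m\circ\theta_{n_p}\circ P_m^{-1}$, and put $\phi_0=\mathrm{id}$. Then $\phi_m(x_m)=\tilde x_m$. The identity $\theta_n\circ F_n=\tilde F_n$ shows that $\phi_{m^-}=\tilde P_m\circ P_m^{-1}$ on $U_m$.

Let $\chi$ be a smooth function supported in $(\frac12,\frac32)$ and equal to $1$ on $[\frac34,\frac54]$. Define
$$\Delta_m=\chi\big(P_m^{-1}/c_{n_p}\big)\,(\phi_m-\phi_{m^-})=\chi\big(P_m^{-1}/c_{n_p}\big)\,\big(\tilde P_m\circ\theta_{n_p}-\tilde P_m\big)\circ P_m^{-1}.$$
Let $r=(k+1)/2$. Proposition 3.1 and (4-1) give, for $j\le k$,
$$|\Delta_m^{(j)}|\le C\,\ell_m^{1-j}\,d_{n_p}^{\,k-1}\le C'\,2^{-p/2}\,\ell_m^{\,r-j}.$$
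We have $\lceil r\rceil\le k$, and the supports within one generation are disjoint. So the sum of the $\Delta_m$ of generation $p$ has $\mathrm{Lip}^r$ norm $O(2^{-p/2})$. Therefore
$$\Phi=\mathrm{id}+\sum_m\Delta_m\in\mathrm{Lip}^r.$$

At $x_m$ only $m$ and its ancestors contribute, and their cut-off functions equal $1$ there. The sum telescopes to $\Phi(x_m)=\tilde x_m$. By (A), $\Phi=\phi$ on $K\cap I^N$. Also $\Phi'(0)=\lim\tilde c_n/c_n=1$.

*Spreading.* Let $U$ be a small neighborhood of $0$. By minimality, each $x\in K$ first enters $U$ at some time $i$, and $f^i$ is a local diffeomorphism at $x$. Near $x$, the map $\tilde f^{-i}\circ\Phi\circ f^i$, with the appropriate inverse branch, is a $\mathrm{Lip}^r$ diffeomorphism extending $\phi$. Cut $K$ into finitely many small pieces lying in disjoint intervals, and interpolate monotonically between these intervals. This gives the required extension.

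The construction does not depend on $k$, which proves the last assertion. ∎

## §5. Realization.

It will be enough to construct solutions of (2-1) at deep levels.

**Lemma 5.1.** *Let $N\ge5$. Let $\tilde c_n$, $n\ge N-1$, be numbers with the Fibonacci signs and strictly decreasing absolute values. Let $\tilde h_n:[0,\tilde c_{n+1}^2]\to[[\tilde c_n,\tilde c_{n+2}]]$ be $C^\infty$ diffeomorphisms with $\tilde h_n(0)=\tilde c_n$, and put $\tilde F_n(x)=\tilde h_n(x^2)$. Suppose that:*

- *$\tilde h_{n+1}=\tilde F_{n-1}\circ\tilde h_n$ for $n\ge N$;*
- *the point $\tilde y=\tilde F_{N-1}(\tilde c_{N+1})$ has the sign of $\tilde c_{N-1}$, and $|\tilde y|>|\tilde c_N|$.*

*Then the $\tilde c_n$ are, for large $n$, the closest returns of some $g\in\mathcal F^\infty$ in some chart.*

**Proof.** Let $f(x)=x^2+c$ be the quadratic Fibonacci map, and put $y=F_{N-1}(c_{N+1})$, so that $J^N=[[c_{N-1},y]]$. The five numbers $c_{N-1},y,c_N,c_{N+1},c_{N+2}$ have the same signs, and the same order of absolute values, as their counterparts with tildes. After conjugating the $\tilde F_n$ by an odd diffeomorphism which is linear near $0$, we may assume that the two lists coincide.

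Put $g=f$ on all but two intervals of $M^N$. On $f^{u(N-1)-1}I^N$ put $g=\tilde h_{N-1}\circ h_{N-1}^{-1}\circ f$. On $f^{u(N-2)-1}J^N$ define $g$ so that $g^{u(N-2)}=\tilde h_N\circ\tilde h_{N-1}^{-1}$ on $J^N$. Then $g=f$ at all end points of the intervals of $M^N$. So $g$ extends over the gaps to a smooth unimodal map with $0$ as its only critical point.

By construction, $g^{u(N-1)}=\tilde F_{N-1}$ on $I^N$ and $g^{u(N)}=\tilde F_N$ on $I^{N+1}$. Inductively, $g^{u(n)}=\tilde F_n$ on the convex hull of the $\tilde c_q$ with $q>n$. Thus $g^{u(n)}(0)=\tilde c_n$ for $n\ge N-1$. Since also $g^m(0)=x_m$ for $m\le u(N)+1$, and $g=f$ on $I^N$, the map $g$ is a Fibonacci map. ∎

In the next two constructions the condition on $\tilde y$ is automatic for large $N$, since $\tilde y/\tilde c_{N-1}$ is close to $1$.

**End of the proof of Theorem 1.1.** Given $(a,b)$, let $l_n^*$ be the right side of (1-1) without its error term. Fix a large $N$, and put $l_n=l_n^*$ for $n=N-2,N-1$. Let $\mathcal S$ be the set of sequences $(l_n)_{n\ge N}$ with $|l_n-l_n^*|\le0.45^n$. It is convex, and compact in the product topology. Note that $\rho^2<0.45<\frac12$.

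A point of $\mathcal S$ determines numbers $\lambda_n$ and $\mu_n=\frac12a^2\rho^n+O(\rho^{2n})$. Put $\eta_n\equiv-\frac12\mu_{n-2}$ for $n=N-1,N$, and define the later $\eta_n$ by (2-3). At each step $\Psi_n$ is the function on $[-2,2]$ with nonlinearity $\eta_n$ and with $\Psi_n(1)=0$, $\Psi_n(-\mu_n)=1$.

By (2-5), the estimates (2-4) and (2-8) hold with constants depending only on $a$ and $b$. For the resulting right side $R_n$, equation (2-7) has a unique solution $l_n'=l_n^*+O(\rho^{2n})$, given by a uniformly convergent series. For large $N$, the map $l\mapsto l'$ is therefore a continuous map of $\mathcal S$ into itself. By the Schauder–Tychonoff theorem it has a fixed point.

At the fixed point, the two sides of (2-2) have the same nonlinearity, and the same value and derivative at $z=1$. So they are equal. Undo the rescaling and apply Lemma 5.1. ∎

**Lemma 5.2.** *Let $f\in\mathcal F^\infty$ with a given chart, let $k\ge2$, and let $\kappa_0,\kappa_1\in\mathbf R$. Then some $\tilde f\in\mathcal F^\infty$ satisfies (1-2) in some chart.*

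**Proof.** We look for maps $\theta_n=\mathrm{id}+w_n$ on $D_n$, $n\ge N-1$, which satisfy
$$w_{n+1}=Z_n,\qquad\text{where}\quad Z_n=\theta_{n-1}\circ F_{n-1}\circ\theta_n\circ G_{n-1}-\mathrm{id}.\tag{5-1}$$
Write $E_n=E_{n,k+1}$, and suppose that $E_{n-1}$ and $E_n$ are small. By (2-6), the $j$-th derivative of $F_{n-1}\circ\theta_n\circ G_{n-1}-\mathrm{id}$ is $O(d_{n-1}^{1-j}E_n)$ on $D_{n+1}$, for $j\le k+1$. The chain rule then gives, on $D_{n+1}$,
$$|Z_n^{(j)}-w_{n-1}^{(j)}|\le Cd_{n-1}^{1-j}E_n\quad(j\le k),\qquad |Z_n^{(k+1)}|\le\sup_{D_{n-1}}|w_{n-1}^{(k+1)}|+Cd_{n-1}^{-k}E_n.\tag{5-2}$$

Let $\mathcal S$ be the compact convex set of sequences $(p_n)_{n\ge N-1}$ of polynomials of degree at most $k$ such that
$$|(p_n-\kappa_ny^k)^{(j)}(0)|\le d_n^{\,k-j}\qquad(0\le j\le k).$$
Let $T$ denote the Taylor polynomial of degree $k$ at $0$. Given a point of $\mathcal S$, put $w_n=p_n$ for $n=N-1,N$, and
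$$w_{n+1}=p_{n+1}+Z_n-TZ_n\qquad(n\ge N).$$

Choose $M$, independent of $N$, so that $p_n$ contributes at most $\frac12Md_n^{k-1}$ to $E_n$. If $E_m\le Md_m^{k-1}$ for $m<n$, then by (5-2) the remainder $w_n-p_n$ contributes at most
$$C'M\,d_n^{k-1}\sum_{N\le m<n}\lambda_m^{k-1}\frac{d_n}{d_{m-1}}.\tag{5-3}$$
So for large $N$ we have $E_n\le Md_n^{k-1}$ for all $n$, by induction. Now define
$$p_n'=\kappa_ny^k-\sum_{m=n+1,\,n+3,\dots}T(Z_m-w_{m-1}).$$
By (5-2),
$$|(p_n'-\kappa_ny^k)^{(j)}(0)|\le CM\,d_n^{\,k-j}\sum_{m>n}\lambda_m^{k-1}.\tag{5-4}$$
For large $N$, the map $p\mapsto p'$ is thus a continuous map of $\mathcal S$ into itself, and so it has a fixed point.

At the fixed point $p_{n+1}=TZ_n$, so (5-1) holds. This says that the maps $\tilde h_n=\theta_n\circ h_n$ satisfy $\tilde h_{n+1}=\tilde F_{n-1}\circ\tilde h_n$. With $\tilde c_n=\theta_n(c_n)$, it follows that $\tilde h_n(\tilde c_{n+1}^2)=\tilde c_{n+2}$. By (5-3) and (5-4), the $\tilde c_n$ satisfy (1-2). Apply Lemma 5.1. ∎

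## §6. Classification.

**Lemma 6.1.** *For any $f\in\mathcal F^k$ with a given chart, there is a map $g\in\mathcal F^\infty$ with a chart such that the pair $(f,g)$ satisfies $\mathbf H_k$.*

**Proof.** Theorem 1.1 provides $g$ satisfying $\mathbf H_2$. Suppose that $\mathbf H_j$ holds with $j<k$. Proposition 3.1 gives an expansion (1-2) of order $j$. Apply Lemma 5.2 to $g$, with the coefficients $-\kappa_n$. The resulting map satisfies $\mathbf H_{j+1}$. ∎

**Proof of Theorem 1.2.** The composition of a chart with an odd increasing smooth diffeomorphism is again a chart. Consider the following condition.

(∗) *$\mathbf H_k$ holds after the chart of $\tilde f$ is composed with $\gamma^{-1}$, for some odd polynomial $\gamma$ with $\gamma'(0)>0$.*

Clearly (1) implies (2), and (3) implies (∗).

Assume (2), with $r\le k$ as we may. The map $\tilde\pi^{-1}\circ\phi\circ\pi$ is a local $\mathrm{Lip}^r$ diffeomorphism which fixes $0$ and sends $c_n^2$ to $\tilde c_n^2$. Hence
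$$\tilde c_n^2=p(c_n^2)+O(d_n^{2r})$$
for a polynomial $p$ with $p(0)=0$ and $p'(0)>0$. Taking square roots gives $\tilde c_n=\gamma(c_n)+O(d_n^{2r-1})$ for an odd polynomial $\gamma$. Since $2r-1>k-1$, this implies (∗). If $k\ge4$ is even and $\phi\in C^{k/2}$, the same argument gives the error $o(d_n^{k-1})$, and again (∗) holds.

Now assume (∗). Choose $g$ for $f$ by Lemma 6.1. Then both pairs $(f,g)$ and $(\tilde f,g)$ satisfy $\mathbf H_k$. Propositions 3.1 and 4.1, applied to these two pairs, give (3) and (1).

For $k=2$, condition (∗) is equivalent to $(a,b)=(\tilde a,\tilde b)$, as noted in §3.

Finally, suppose that the maps are $C^\infty$ and that (3) holds for all $k$. The polynomials $\gamma$ may be taken to be truncations of a single odd formal series. By Borel's theorem this is the Taylor series of an odd smooth function. We obtain a chart in which every $\mathbf H_k$ holds, and Proposition 4.1 shows that $\phi\in C^\infty$. The converse is clear. ∎

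**Proof of Theorem 1.3.** Part 1 follows from Theorems 1.1 and 1.2.

For Part 2, Theorem 1.2 gives a chart for $\tilde f$ in which $\tilde c_n=c_n+O(d_n^k)$, and Proposition 3.1 gives (1-2). Any two such charts differ by an odd diffeomorphism $x+tx^k+o(x^k)$. Here $t=0$ if $k$ is even, and $t$ is arbitrary if $k$ is odd. This change adds $t$ to both $\kappa_0$ and $\kappa_1$, so the stated coordinates are well defined.

Two maps have the same coordinates exactly when their closest returns differ by $o(d_n^k)$ in suitable charts. By (∗), this happens exactly when they define the same point of $\mathcal M_{k+1}$. By Lemma 5.2, all values of the coordinates occur.

For Part 3, Theorem 1.2 shows that $\mathcal M_\infty$ injects into the inverse limit. Let the maps $f_k\in\mathcal F^\infty$ represent a point of the inverse limit. Extend the conjugacy from $f_k$ to $f_{k+1}$ to a $C^{\lfloor k/2\rfloor}$ diffeomorphism $\phi_k$ which is the identity outside a compact set.

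By conjugating $f_{k+1}$ with a smooth approximation of $\phi_k$, we can successively make each $\phi_k$ as close to the identity in $C^{\lfloor k/2\rfloor}$ as we please. Thus we may assume that, for every $k$, the compositions $\phi_j\circ\dots\circ\phi_k$ converge in $C^{\lfloor k/2\rfloor}$ to a diffeomorphism $\Phi_k$.

The maps $\Phi_k\circ f_k\circ\Phi_k^{-1}$ all agree on the common image $K^*$ of the critical sets. Since $K^*$ is perfect, their derivatives agree there too, as far as they are defined. By Whitney's extension theorem [W], some $C^\infty$ function has these values and derivatives on $K^*$. It has a non-degenerate minimum at one point of $K^*$ and non-zero derivative at the others. After a translation and a change in finitely many gaps, it becomes a map $g\in\mathcal F^\infty$.

On its critical set, $g$ is $C^{\lfloor j/2\rfloor}$ conjugate to $f_j$ for every $j$. Hence it represents the given point. ∎

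## §7. Analytic maps.

We now prove Theorem 1.4. The idea is that the estimate of Lemma 3.3 can be made uniform in $k$.

Choose analytic charts with $\tilde c_n/c_n\to1$. By Theorem 1.2 there is an odd formal series $\sum\gamma_jx^j$, with $\gamma_1=1$, whose truncation $\gamma$ at any degree $k$ satisfies $\tilde c_n=\gamma(c_n)+O(d_n^{k+1})$. For such a truncation define $\Gamma$ by $\Gamma(x^2)=\gamma(x)^2$, and put
$$A_n=\tilde h_n\circ\Gamma\circ\psi_n,\qquad \omega_n=A_n-\gamma=\sum_j\omega_{n,j}y^j,\qquad e_n=\sum_j|\omega_{n,j}|(2d_n)^{j-1}.$$
In the chart for $\tilde f$ obtained by composing with $\gamma^{-1}$, the map $\theta_n$ equals $\gamma^{-1}\circ A_n$. So Proposition 3.1 gives
$$\omega_{n,j}=O(d_n^{\,k+1-j})\qquad(j\le k).\tag{7-1}$$

Put $L=2000$. Fix $N$ so large that $\sum_{m\ge N}\lambda_m\le1/L$, and that the complex approximations of Lemma 2.1 are very accurate on the disk of radius $10L$ for all $n\ge N-1$. This choice does not depend on $k$.

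**Lemma 7.1.** *If $|\gamma_j|\le(10d_N)^{1-j}$ for all $j\le k$, then $e_n\le32\,\big(2d_n/(Ld_N)\big)^k$ for all $n\ge N$.*

**Proof.** The hypothesis gives $|\gamma(x)|\le\frac54|x|$ for complex $|x|\le2d_N$. By Lemma 2.1, $A_n$ is holomorphic and satisfies $|A_n(y)|\le4(d_n+|y|)$ on the disk $|y|\le Ld_n$ for $n\ge N$. The same holds on the disk $|y|\le d_{N-1}$ for $n=N-1$. Cauchy's inequality gives
$$|\omega_{n,j}|\le8(Ld_N)^{1-j}\qquad(j>k;\ n=N-1,N),\tag{7-2}$$
since $\gamma$ has no terms of degree greater than $k$.

As in (3-1), for $n\ge N$,
$$\omega_{n+1}-\omega_{n-1}=\big(\tilde F_{n-1}\circ A_n-\tilde F_{n-1}\circ\gamma\big)\circ G_{n-1}.$$
The right side is holomorphic on $|y|\le d_{n-1}/2$, where $|G_{n-1}|\le2d_n$. On $|x|\le2d_n$ we have $|A_n|,|\gamma|\le12d_n$ and $|A_n-\gamma|\le2d_ne_n$. Also $|\tilde F_{n-1}'|\le30\,d_{n-1}/d_n$ on $|x|\le12d_n$. Hence, for every $j$,
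$$|\omega_{n+1,j}-\omega_{n-1,j}|\le120\,e_n\,(d_{n-1}/2)^{1-j}.\tag{7-3}$$

Put $X_n=e_n/(2d_n)^k$. Sum (7-3) forward from (7-2). The terms with $j>k$ then contribute to $X_n$ at most
$$16(Ld_N)^{-k}+240\sum_{N\le m<n}(4\lambda_m)^kX_m.$$
By (7-1), the terms with $j\le k$ contribute a bounded amount. Since $\sum\lambda_m<\infty$, it follows that $X_n$ is bounded.

For $j\le k$ we have $\omega_{n,j}\to0$, so we may sum (7-3) back from infinity. This shows that these terms contribute at most
$$240\sum_{m>n}\frac{d_m}{d_n}(4\lambda_m)^{k-1}X_m\le240\sum_{m>n}\lambda_mX_m.$$
Altogether,
$$X_n\le16(Ld_N)^{-k}+960\sum_{m\ge N}\lambda_mX_m\le16(Ld_N)^{-k}+\tfrac12\sup_{m\ge N}X_m.$$
The lemma follows. ∎

**Proof of Theorem 1.4.** We have
$$\omega_n(c_n)=\tilde c_n-\gamma(c_n)=\gamma_{k+1}c_n^{k+1}+O(d_n^{k+2}),\qquad |\omega_n(c_n)|\le2d_ne_n.$$
So under the hypothesis of Lemma 7.1,
$$|\gamma_{k+1}|\le64\,\big(2/(Ld_N)\big)^k\le(10d_N)^{-k}.$$
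By induction, that hypothesis holds for all $k$. Thus the formal series converges on $|x|<10d_N$. From now on $\gamma$ denotes its sum.

Let $k\to\infty$ in Lemma 7.1. We obtain $\tilde F_n\circ\gamma=\gamma\circ F_n$ on $[-d_{n+1},d_{n+1}]$ for every $n\ge N$. Hence $\gamma(x_m)=\tilde x_m$ for all Fibonacci sums with $n_1\ge N$. So $\gamma$ is an analytic diffeomorphism of $I^N$ which extends $\phi|K\cap I^N$.

Return to the original coordinates. Suppose that $\gamma$ is an analytic diffeomorphism of $I^n$ which extends $\phi|K\cap I^n$, for some $n\ge2$. The map $F_{n-1}$ folds $I^n$ onto $[[x_{u(n-1)},x_{u(n+1)}]]$, with $0$ as its only critical point. Since $\gamma$ is odd in the charts, the equation
$$\gamma^*\circ F_{n-1}=\tilde F_{n-1}\circ\gamma$$
defines an analytic diffeomorphism $\gamma^*$ of this closed interval.

The map $\gamma^*$ agrees with $\phi$ on $F_{n-1}(K\cap I^n)$. This set contains $K\cap J^n$. It also contains the points $x_{u(n+1)},x_{u(n+3)},\dots$, because
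$$u(n-1)+u(n)+u(n+2)+\dots+u(n+2i)=u(n+2i+1).$$
These points accumulate at $0$, so $\gamma^*$ is an analytic continuation of $\gamma$. Together the two maps give an analytic diffeomorphism of $I^{n-1}$. It extends $\phi$ on $K\cap I^{n-1}=K\cap(I^n\cup J^n)$.

Descending to $I^1=[x_1,x_2]$, we obtain an analytic diffeomorphism with $\gamma\circ f=\tilde f\circ\gamma$ on the infinite compact set $K$. By the identity theorem, this equation holds on all of $[x_1,x_2]$. ∎
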